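\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\vd}{\mathord{\,\cdot\,}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\pf}{\noindent{\tt Proof.} }
\newcommand{\epf}{\hfill $\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}

\title{Anisotropic refinable functions and rational subspaces:\\ the exact regularity in $L_p$}
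\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smoothness of a refinable function is hard to compute when the dilation matrix has eigenvalues of different moduli. The known formulas contain one spectral radius for each modulus, and they treat scalar equations under additional hypotheses. We find the exact $L_p$-regularity, $1\le p\le\infty$, of every compactly supported $L_p$-solution of a scalar or matrix refinement equation with an arbitrary integer dilation, of any order and along any subspace. Neither stability nor sum rules are assumed. The global exponent involves one $p$-radius for each irreducible factor of the characteristic polynomial over~$\mathbb Q$. For $p=2$ these radii are given by eigenvalues of a finite matrix and are found from the equation by linear algebra. We also classify the dilations for which a single radius always suffices. The results extend and correct a theorem of Protasov and Zaitseva.

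\begin{flushright}
{\bf Classification (MSC): 42C40, 39B12, 15A60, 46E35}
\end{flushright}
\end{abstract}

\section{Introduction}

\head{1.1. The regularity problem for a general dilation}

Generators of compactly supported wavelets and limit functions of subdivision schemes satisfy refinement equations
\begin{equation}\label{eq.ref}
\varphi(x)\ =\ \sum_{k\in\z^n}c_k\,\varphi(Mx-k),\qquad x\in\re^n .
\end{equation}
Here $M$ is an integer matrix whose eigenvalues exceed one in modulus. The $c_k$ are complex $\nu\times\nu$ matrices that vanish outside a finite set~$Q$. The equation is {\em scalar} if $\nu=1$. Throughout the paper, $\varphi$ is an arbitrary nonzero compactly supported distribution with values in $\co^\nu$ that solves~(\ref{eq.ref}).

For {\em isotropic} $M$ (diagonalizable, with eigenvalues of equal moduli), the smoothness of $\varphi$ is expressed by one spectral radius; see \cite{CD,H,J}. Ron and Shen \cite{RS} obtained such a formula in $L_2$ without assuming stability of the shifts. For other matrices these methods give bounds for the usual exponents, or exact exponents in anisotropic spaces adapted to~$M$ \cite{CGV,RS}.

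Exact H\"older exponents for general $M$ were found by Charina and Protasov \cite{CP}. They consider scalar equations with the lowest order sum rules, assume that $M$ generates a tile, and do not need stability. Their formula has one joint spectral radius, or $p$-radius, for each modulus of an eigenvalue of~$M$. The radii are taken on subspaces spanned by differences of values of~$\varphi$, and higher regularity is treated by passing to derivatives.

Protasov and Zaitseva \cite{PZ} worked in $L_2$ with the transfer operator, which is a much smaller matrix. Their main result, Theorem~5.7, concerns stable scalar functions. It again has one radius for each modulus, now on spaces of trigonometric polynomials defined by the zeros of~$\widehat\varphi$. For the special class of tile B-splines they showed that one radius is enough unless $M$ has a proper rational invariant subspace \cite[Theorem~6.8]{PZ}. See \cite{Z} for further applications. All our references to \cite{PZ} are to the arXiv version.

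\head{1.2. The results}

Let $g_1,\ldots,g_\sigma$ be the distinct factors of the characteristic polynomial of $M$ that are irreducible over~$\mathbb Q$. Let $E_i={\rm Ker}\,g_i(M)^n$, and let $R_i$ be the largest modulus of a root of~$g_i$. To every rational invariant subspace $L$ we attach a number $\rho_p(L)$, the $p$-radius of an explicit family of matrices. We prove that $\varphi\in W_p^k(\re^n)$ if and only if $\rho_p(E_i)<R_i^{-k}$ for all~$i$, and that the exponent of regularity of every $L_p$-solution is
\begin{equation}\label{eq.main}
\alpha_p(\varphi)\ =\ \min_{i=1,\ldots,\sigma}\ \log_{1/R_i}\rho_p(E_i).
\end{equation}
A similar formula holds along every subspace of $\re^n$ (Theorem~\ref{th.main}). No assumption is made on $M$, on the coefficients, or on the shifts of~$\varphi$.

In particular, if the characteristic polynomial is irreducible, for instance if $|\det M|$ is prime, then one number determines the regularity in all directions. Theorem~\ref{th.class} describes all matrices for which the one-radius formula of the isotropic theory holds for every equation. So the phenomenon found in \cite{PZ} for tile B-splines is common to all refinable functions and all~$p$. In $L_2$ we obtain a finite algorithm and, for diagonalizable~$M$, the exact order of the modulus of smoothness (Theorem~\ref{th.L2}).

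Theorem~5.7 of \cite{PZ} needs a correction, because the order of differences used there can be too small. We explain this in Section~\ref{s.ex}. Like \cite{CP,PZ}, we do not compute the negative exponents of solutions outside~$L_p$; formula~(\ref{eq.main}) does not extend to them (Example~\ref{ex.delta}).

\head{1.3. Notation}

Let $m=|\det M|$ and $A=M^T$. Let $D$ and $D^*$ be sets of representatives of $\z^n/M\z^n$ and $\z^n/A\z^n$, both containing zero. We use $\widehat f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$ and put
$$
\cF f=\sum_k c_kf(M\vd-k),\qquad \bc(\xi)=\frac1m\sum_kc_ke^{-2\pi i(k,\xi)} .
$$
Then $\widehat{\cF f}(A\xi)=\bc(\xi)\widehat f(\xi)$. For $\Delta_hf=f(\vd+h)-f$ we have $\cF\Delta_h=\Delta_{M^{-1}h}\cF$. The support of $\varphi$ lies in the compact set $Y=\{\sum_{j\ge1}M^{-j}s_j:\ s_j\in Q\}$. We put
$$
\Omega=(Y-Y)\cap\z^n,\qquad N_0=\nu\,|\Omega| .
$$

Let $r=r_1>\cdots>r_q$ be the moduli of the eigenvalues of~$M$. Let $\re^n=J_1\oplus\cdots\oplus J_q$ be the corresponding decomposition into spectral subspaces, with projections~$\Pi_s$. A subspace is {\em invariant} if $M$ maps it to itself, and {\em rational} if it is spanned by integer vectors. For $H\subset\re^n$, let $W(H)$ be the smallest invariant subspace containing~$H$. The {\em rational hull} $L(H)$ is the smallest rational subspace containing~$W(H)$. It is invariant, since $M^{-1}L(H)$ is also rational and contains~$W(H)$.

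For $p=\infty$, the symbol $L_p$ stands for the bounded uniformly continuous functions, and sums and integrals of $p$th powers are replaced by suprema. For $f\in L_p$ and a subspace $J\ne\{0\}$, let
$$
\omega_N(f,J,t)=\sup\bigl\{\|\Delta_{h_1}\cdots\Delta_{h_N}f\|_p:\ h_i\in J,\ |h_i|\le t\bigr\},
$$
$$
\alpha_{p,J}(f)=\sup\bigl\{\alpha\ge0:\ \omega_N(f,J,t)=O(t^\alpha)\ \mbox{as $t\to0$, for some }N\bigr\},
$$
and $\alpha_p=\alpha_{p,\re^n}$. The space $W_p^k(\re^n,J)$ consists of those $f\in L_p$ whose derivatives of order $k$ along $J$ are in~$L_p$. Thus $W_\infty^k$ means~$C^k$. The following facts are classical (see \cite[Ch.~5, \S4]{BS}; the proofs use only translations along~$J$).
\smallskip

\noindent\textbf{Theorem A.} {\em If $\alpha_{p,J}(f)>k$, then $f\in W_p^k(\re^n,J)$. If $f\in W_p^k(\re^n,J)$, then $\alpha_{p,J}(f)$ equals $k$ plus the least exponent $\alpha_{p,J}$ of the $k$th order derivatives of $f$ along~$J$.}
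\smallskip

So $\alpha_p$ is the usual H\"older exponent of higher order, and $\alpha_2$ is the Sobolev exponent. In the relations $\lesssim$ and $\asymp$, the constants do not depend on $j$ or~$t$.

\section{A roadmap for the proofs}

\head{2.1. The difficulty}

Following \cite{CP}, one treats each $J_s$ separately, since $M$ stretches all of $J_s$ at the same exponential rate. The identity $\Delta^N_{M^{-j}h}\varphi=\cF^j\Delta_h^N\varphi$ reduces the problem to the growth of $\cF^j$ on differences with steps $h\in J_s$. However, $J_s$ usually contains no nonzero integer vector. Such differences therefore have no direct description through the coefficients of the equation. We show that they can be replaced by differences with integer steps from the rational hull of~$J_s$.

\head{2.2. The four steps}

\textbf{Step 1.} The growth of $\|\cF^jf\|_p$ depends only on a space of sequences $\cM(f)$. Its annihilator is the space of linear dependencies among the integer shifts of~$f$.

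\textbf{Step 2.} For $f=\Delta_h^N\varphi$, a dependency is a linear combination of shifts of $\varphi$ that is annihilated by~$\Delta_h^N$. We prove that a combination which is polynomial along an invariant subspace is polynomial along its rational hull. This is the key fact.

\textbf{Step 3.} By duality, the order of magnitude of $\|\Delta^N_{M^{-j}h}\varphi\|_p$, for large $N$, depends only on the rational hull of~$h$. This gives all the formulas for the exponents.

\textbf{Step 4.} Without stability, one needs to know $\cM(\varphi)$. It is generated by one sequence, which solves a finite linear system.

\section{Auxiliary results. Sequences generated by a distribution}

Let $\ell_0$ be the space of finitely supported sequences $u:\z^n\to\co^\nu$, and let $\widehat u(\xi)=\sum_ku(k)e^{-2\pi i(k,\xi)}$. The {\em transition operators} are $T_du=(c*u)(M\vd+d)$, $d\in D$. Define $c^{(j)}$ by $\cF^jf=\sum_kc^{(j)}_kf(M^j\vd-k)$. By induction,
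$$
T_{d_j}\cdots T_{d_1}u=(c^{(j)}*u)(M^j\vd+d_1+Md_2+\cdots+M^{j-1}d_j).
$$
We fix $p$ and use the shift-invariant seminorms
$$
\|u\|_{(j)}\ =\ m^{-j/p}\|c^{(j)}*u\|_{\ell_p}\ =\ \Bigl(m^{-j}\sum_{d_1,\ldots,d_j\in D}\|T_{d_j}\cdots T_{d_1}u\|_{\ell_p}^p\Bigr)^{1/p}.
$$
For compactly supported $f\in L_p$ put $f_y=(f(y+k))_{k\in\z^n}$. A change of variables gives
\begin{equation}\label{eq.norm}
\|\cF^jf\|_p^p\ =\ \int_{[0,1]^n}\|f_y\|_{(j)}^p\,dy .
\end{equation}

A subspace of $\ell_0$ is {\em admissible} if it is invariant under the shifts and under $T_0$, and hence under all~$T_d$. Let $[X]$ be the smallest admissible space containing a set~$X$.

Let $X$ be finite, and let $U$ be the smallest common invariant subspace of the $T_d$ that contains~$X$. Since ${\rm supp}\,T_du\subset M^{-1}({\rm supp}\,u+Q-d)$, the space $U$ is finite-dimensional. Put
$$
\Lambda_j(X)=\max_{u\in X}\|u\|_{(j)},\qquad
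\pi_j=\Bigl(m^{-j}\sum_{d_1,\ldots,d_j\in D}\bigl\|T_{d_j}\cdots T_{d_1}|_U\bigr\|^p\Bigr)^{1/p}.
$$
The number $\varrho(X)=\lim\pi_j^{1/j}$ is the {\em $p$-radius} of the operators $T_d|_U$. For $p=\infty$ it is their joint spectral radius. The next lemma is standard (cf.~\cite{HJ}).

\begin{lemma}\label{l.rad}
For every $u\in[X]$ we have $\|u\|_{(j)}\lesssim\Lambda_j(X)$. Moreover, $\Lambda_j(X)^{1/j}\to\varrho(X)$ and $\Lambda_j(X)\gtrsim\varrho(X)^j$.
\end{lemma}
\pf The $T_d$ are bounded in $\ell_p$, so $\|T_0u\|_{(j)}\le m^{1/p}\|u\|_{(j+1)}\le C\|u\|_{(j)}$. Hence the sequences with $\|u\|_{(j)}\lesssim\Lambda_j(X)$ form an admissible space, which proves the first claim. Applied to a basis of $U$, it gives $\Lambda_j(X)\asymp\pi_j$. Since $\pi_j$ is submultiplicative, $\varrho(X)=\inf\pi_j^{1/j}$.
\epf

For a compactly supported distribution $f$ with values in $\co^\nu$, define
$$
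\cM(f)=\bigl\{(f*\psi)|_{\z^n}:\ \psi\in C_0^\infty(\re^n)\bigr\}.
$$
This is a shift-invariant subspace of~$\ell_0$. The linear functionals on $\ell_0$ are the arbitrary sequences $a:\z^n\to\co^\nu$, acting by $\langle a,u\rangle=\sum_ka(k)^Tu(k)$. As in any vector space, each subspace of $\ell_0$ is determined by its annihilator.

\begin{lemma}\label{l.mod}
{\em a)} $\cM(\cF f)=T_0\cM(f)$. Hence $[\cM(f)]=\sum_{i\ge0}\cM(\cF^if)$, and $\cM(\varphi)$ is admissible.

{\em b)} A sequence $a$ annihilates $\cM(f)$ if and only if $\sum_ka(k)^Tf(\vd+k)=0$.

{\em c)} If $f\in L_p$ and $u\in[\cM(f)]$, then $\|u\|_{(j)}\lesssim\|\cF^jf\|_p$.

{\em d)} Let $X$ be finite and $B$ be a ball. If $f\in L_p$, ${\rm supp}\,f\subset B$ and $\cM(f)\subset[X]$, then $\|\cF^jf\|_p\le C\|f\|_p\,\Lambda_j(X)$, where $C$ does not depend on $f$ or~$j$.
\end{lemma}
\pf a) We have $\cF(f*\psi)=(\cF f)*(m\psi(M\vd))$, and $(\cF g)|_{\z^n}=T_0(g|_{\z^n})$ for smooth~$g$.

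b) If $u=(f*\psi)|_{\z^n}$, then $\langle a,u\rangle$ is the value at zero of $\psi*\sum_ka(k)^Tf(\vd+k)$.

c) By Lemma~\ref{l.rad} we may assume that $u\in\cM(f)$, so that $u=\int\psi(-y)f_y\,dy$. The function $\|f_y\|_{(j)}$ is periodic in~$y$. It remains to apply the inequalities of Minkowski and H\"older together with~(\ref{eq.norm}).

d) For almost all $y\in[0,1]^n$, the sequence $f_y$ is a limit of elements of $\cM(f)$ with supports in a fixed ball, as one sees by mollifying~$f$. So these $f_y$ lie in a finite-dimensional subspace of $[X]$ that depends only on $X$ and~$B$. Lemma~\ref{l.rad}, applied to a basis of this subspace, gives $\|f_y\|_{(j)}\le C\|f_y\|_{\ell_p}\Lambda_j(X)$. Now use~(\ref{eq.norm}).
\epf

Choose a norm $|\vd|_*$ on $\re^n$ and $\theta<1$ with $|A^{-1}\xi|_*\le\theta|\xi|_*$. Let $C_0=\max_\xi\|\bc(\xi)\|$, and fix an integer $\kappa\ge1$ such that $C_0\theta^\kappa<1$.

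\begin{lemma}\label{l.jet}
If $u\in\ell_0$ and $\widehat u(\xi)=\widehat\varphi(\xi)+O(|\xi|^\kappa)$ as $\xi\to0$, then $\cM(\varphi)\subset[u]$.
\end{lemma}
\pf Iterating $\widehat\varphi(A\xi)=\bc(\xi)\widehat\varphi(\xi)$, we get $|\widehat\varphi(\xi)|\le C|\xi|_*^\kappa$ for $|\xi|_*\ge1$. Hence $|\widehat u-\widehat\varphi|\le C|\xi|_*^\kappa$ on all of~$\re^n$. For $f=\sum_ku(k)\delta(\vd-k)$ it follows that
$$
\bigl|\widehat{\cF^jf}(\xi)-\widehat\varphi(\xi)\bigr|\ \le\ C\,(C_0\theta^\kappa)^j\,|\xi|_*^\kappa .
$$
Thus $\cF^jf\to\varphi$ in the sense of distributions, and the supports stay bounded. So every element of $\cM(\varphi)$ is a limit, within a finite-dimensional space, of elements of the spaces $\cM(\cF^jf)=T_0^j\cM(f)\subset[u]$.
\epf

The proof also shows that $\varphi$ is determined by its moments of order less than~$\kappa$. When the solution is not unique, we regard these moments as given.

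We call $v\in\ell_0$ a {\em seed} if $[v]=\cM(\varphi)$. By Lemma~\ref{l.jet}, in the scalar case every $v\in\cM(\varphi)$ with $\widehat v(0)\ne0$ is a seed, because a suitable combination of its shifts has the required Taylor polynomial.

\begin{prop}\label{p.seed}
A seed always exists. One can be found as the unique solution of a finite linear system built from $M$, the coefficients $c_k$, and the moments of $\varphi$ of order less than~$\kappa$.
\end{prop}
The system and the proof are given in the Appendix.

\section{Combinations of shifts that are polynomial along a subspace}

Let $\cS$ be the space of all distributions $F_a=\sum_ka(k)^T\varphi(\vd+k)$, with no restriction on the growth of~$a$. It is invariant under integer shifts. By~(\ref{eq.ref}), it is also invariant under the operator $\Theta F=F(M^{-1}\vd)$. Its restriction to any bounded open set is finite-dimensional.

A distribution $F$ is {\em polynomial along $J$ of degree less than $N$} if all its derivatives of order $N$ along $J$ vanish. Equivalently, $\Delta_{h_1}\cdots\Delta_{h_N}F=0$ for all $h_i\in J$.

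\begin{theorem}\label{th.rigid}
Let $W$ be an invariant subspace and $L$ its rational hull. If $F\in\cS$ is polynomial along $W$, then $F$ is polynomial along $L$, of degree less than~$N_0$.
\end{theorem}

The use of the density of $W$ in $L$ modulo $\z^n$ is taken from the tile cylinders of \cite[Section~6]{PZ}. We combine it with the classical argument that finite-dimensional translation-invariant spaces consist of exponential polynomials \cite{AK}. Rational subspaces arise in a related way in the study of invariant sets of transfer operators \cite{CCR,LW}.
\medskip

\pf Let $F$ have degree less than $N$ along~$W$. Take all elements of $\cS$ with this property, together with all their derivatives along~$W$, and let $V$ be the closure of their span in the space of distributions. It is invariant under integer shifts and under~$\Theta$. By Taylor's formula it is also invariant under shifts along~$W$. By Kronecker's theorem, the closure of $W+\z^n$ contains~$L$. Therefore $V$ is invariant under all shifts along $L$, and so under the derivatives $\partial_e$, $e\in L$.

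Let $B$ be an open ball containing $[0,1]^n$. The restriction $V|_B$ is finite-dimensional: only derivatives of order less than $N$ were used, and finite-dimensional spaces are closed. The algebra of constant coefficient differential operators along $L$ acts on $V|_B$. The kernel $I$ of this action is an ideal of finite codimension. Since the integer shifts of $B$ cover $\re^n$, the ideal $I$ consists exactly of the operators that annihilate~$V$.

Regard these operators as polynomials on the space of real-linear maps $z:L\to\co$, so that $\partial_e$ corresponds to $z\mapsto z(e)$. The set $Z$ of common zeros of $I$ is finite. We have $P\Theta=\Theta P'$, where $P'(z)=P(z\circ M^{-1})$. Since $\Theta V\subset V$ and $\Theta$ is injective, $P\in I$ implies $P'\in I$. Hence the injective map $z\mapsto z\circ M^{-1}$ permutes~$Z$. Its powers tend to zero, so $Z\subset\{0\}$. By the Nullstellensatz, $I$ contains all monomials of sufficiently high degree. Thus $F$ is polynomial along~$L$.

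Let $F\ne0$ have exact degree $d$ along~$L$. The nonzero polynomial map $e\mapsto\partial_e^dF$ cannot vanish on the whole lattice $L\cap\z^n$. Choose $e$ in this lattice and a point $x\in{\rm supp}\,\partial_e^dF$. The distribution $\partial_e^{d-i}\Delta_e^{l}F$ equals $\partial_e^dF$ for $l=i$ and vanishes for $l>i$. So the elements $F,\Delta_eF,\ldots,\Delta_e^dF$ of $\cS$ are linearly independent on every neighbourhood of~$x$. A small neighbourhood meets ${\rm supp}\,\varphi(\vd+k)$ only if $x+k\in Y$, and there are at most $|\Omega|$ such~$k$. Hence $d+1\le\nu|\Omega|$.
\epf

For a rational invariant subspace $L\ne\{0\}$, let
$$
\cM_L=\bigl\{u\in\ell_0:\ \langle a,u\rangle=0\ \mbox{ whenever $F_a$ is polynomial along }L\bigr\}.
$$

\begin{theorem}\label{th.dual}
Let $N\ge N_0$.

{\em a)} Let $\mu$ be a compactly supported scalar distribution such that $\mu*F=0$ for all $F$ that are polynomial along $L$ of degree less than~$N_0$. Then $\cM(\mu*\varphi)\subset\cM_L$.

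{\em b)} If $H$ is a finite set with $L(H)=L$, then $\cM_L=\sum_{h\in H}[\cM(\Delta_h^N\varphi)]$.

{\em c)} If $v$ is a seed and $e_1,\ldots,e_l$ is a basis of the lattice $L\cap\z^n$, then $\cM_L=[X]$ for $X=\{\Delta_{e_1}^Nv,\ldots,\Delta_{e_l}^Nv\}$.
\end{theorem}
\pf a) This follows from Theorem~\ref{th.rigid} and Lemma~\ref{l.mod}\,b).

b) By Lemma~\ref{l.mod}\,a) and b), a sequence $a$ annihilates the right-hand side if and only if
\begin{equation}\label{eq.ann}
\Delta^N_{M^{-i}h}F_a=0\qquad\mbox{for all }h\in H,\ i\ge0 .
\end{equation}
We must show that (\ref{eq.ann}) holds precisely when $F_a$ is polynomial along~$L$. The ``if'' part follows from the degree bound in Theorem~\ref{th.rigid}.

Assume~(\ref{eq.ann}). Let $\Gamma_i$ be the group generated by the vectors $M^{-i}h,\ldots,M^{-i-n+1}h$, $h\in H$. In the algebra of translations, each $\Delta_g$, $g\in\Gamma_i$, lies in the ideal generated by the differences along these $n|H|$ generators. By the pigeonhole principle, every product of $N'=n|H|N$ such operators $\Delta_g$ annihilates~$F_a$. The generators span $W(H)$ and tend to zero as $i\to\infty$. So every vector of $W(H)$ is a limit of vectors $g_i\in\Gamma_i$. By continuity, all differences of order $N'$ along $W(H)$ annihilate~$F_a$. Now Theorem~\ref{th.rigid} applies.

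c) By b), the space $\cM_L$ is admissible and contains~$X$. For the opposite inclusion, let $\cN$ be the set of $u\in\ell_0$ such that all differences of $u$ of order $lN$ with steps in $L\cap\z^n$ belong to~$[X]$. This space is shift-invariant. It is invariant under $T_0$, because $\Delta_eT_0=T_0\Delta_{Me}$. It contains $v$, by the pigeonhole argument just used. Therefore $\cM(\varphi)=[v]\subset\cN$, and
$$
\cM(\Delta_{e_i}^{lN}\varphi)=\Delta_{e_i}^{lN}\cM(\varphi)\subset[X],\qquad i=1,\ldots,l .
$$
By b), $\cM_L\subset[X]$.
\epf

\section{Regularity for an arbitrary equation}

\head{5.1. The radii}

For a rational invariant subspace $L\ne\{0\}$, take the set $X$ from Theorem~\ref{th.dual}\,c) with $N=N_0$, and put
$$
\rho_p(L)=\varrho(X),\qquad\Lambda_j(L)=\Lambda_j(X).
$$
By Lemma~\ref{l.rad}, another seed, another lattice basis, or a larger $N$ gives the same $\rho_p(L)$ and an equivalent sequence~$\Lambda_j(L)$. Theorem~\ref{th.dual}\,b) shows that $\cM_{L'+L''}=\cM_{L'}+\cM_{L''}$. Hence
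\begin{equation}\label{eq.max}
\Lambda_j(L'+L'')\asymp\Lambda_j(L')+\Lambda_j(L''),\qquad\rho_p(L'+L'')=\max\{\rho_p(L'),\rho_p(L'')\}.
\end{equation}

\head{5.2. The main theorem}

\begin{theorem}\label{th.main}
Let $\varphi$ be a nonzero compactly supported solution of~(\ref{eq.ref}), and let $1\le p\le\infty$.
\smallskip

\noindent{\bf 1)} $\varphi\in L_p$ if and only if $\rho_p(E_i)<1$ for $i=1,\ldots,\sigma$.
\smallskip

\noindent In this case the following hold for every subspace $J\ne\{0\}$.
\smallskip

\noindent{\bf 2)} $\displaystyle\alpha_{p,J}(\varphi)=\min_{s:\ \Pi_sJ\ne\{0\}}\log_{1/r_s}\rho_p\bigl(L(\Pi_sJ)\bigr)$.
\smallskip

\noindent{\bf 3)} $\alpha_{p,E_i}(\varphi)=\log_{1/R_i}\rho_p(E_i)$, and $\alpha_p(\varphi)$ is given by~(\ref{eq.main}).
\smallskip

\noindent{\bf 4)} For every integer $k\ge0$, we have $\varphi\in W_p^k(\re^n,J)$ if and only if $\alpha_{p,J}(\varphi)>k$. In particular, $\varphi\in W_p^k(\re^n)$ if and only if $\rho_p(E_i)<R_i^{-k}$ for all~$i$.
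\end{theorem}

The proof rests on a two-sided estimate.

\begin{prop}\label{p.two}
Let $\varphi\in L_p$ and $N\ge N_0$. Let $H$ be a finite set with $L=L(H)\ne\{0\}$, and let $B\subset L$ be a bounded set containing~$H$. Then
$$
\max_{h\in H}\|\Delta^N_{M^{-j}h}\varphi\|_p\ \asymp\ \sup_{h_1,\ldots,h_N\in B}\|\Delta_{M^{-j}h_1}\cdots\Delta_{M^{-j}h_N}\varphi\|_p\ \asymp\ \Lambda_j(L).
$$
Moreover, $\rho_p(L)>0$.
\end{prop}
\pf The functions $f=\Delta_{h_1}\cdots\Delta_{h_N}\varphi$, $h_i\in B$, have uniformly bounded norms and supports. By Theorem~\ref{th.dual}\,a) and c), $\cM(f)\subset[X]$. So Lemma~\ref{l.mod}\,d) bounds the supremum by $C\Lambda_j(L)$. In the other direction, $X\subset\sum_{h\in H}[\cM(\Delta_h^N\varphi)]$, and Lemma~\ref{l.mod}\,c) gives $\Lambda_j(L)\lesssim\max_{h\in H}\|\cF^j\Delta_h^N\varphi\|_p$.

Since $\widehat\varphi$ is analytic and nonzero, there is a basis $\xi_1,\ldots,\xi_n$ of $\re^n$ with all $\widehat\varphi(\xi_l)\ne0$. For every fixed order $N\ge1$ and all small $h$, we get, with $c,c'>0$,
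\begin{equation}\label{eq.low}
\|\Delta_h^N\varphi\|_p\ \ge\ c\,\max_l\bigl|e^{2\pi i(h,\xi_l)}-1\bigr|^N|\widehat\varphi(\xi_l)|\ \ge\ c'|h|^N .
\end{equation}
Hence $\rho_p(L)>0$.
\epf

\noindent{\tt Proof of Theorem~\ref{th.main}.} 1) By~(\ref{eq.max}), the condition means that $\rho_p(\re^n)<1$. If $\varphi\in L_p$, then Proposition~\ref{p.two} and the continuity of translations give $\Lambda_j(\re^n)\to0$. By Lemma~\ref{l.rad}, $\rho_p(\re^n)<1$.

Conversely, let $\rho_p(\re^n)<1$. Take $\psi\in C_0^\infty$ with integral one and with vanishing moments of orders $1,\ldots,N_0-1$. Put $\psi_j=m^j\psi(M^j\vd)$ and $f=\varphi*(\psi_1-\psi_0)$. Then $f$ is smooth, and $\cM(f)\subset\cM_{\re^n}$ by Theorem~\ref{th.dual}\,a). Therefore
$$
\|\varphi*\psi_{j+1}-\varphi*\psi_j\|_p=\|\cF^jf\|_p\lesssim\Lambda_j(\re^n).
$$
The right-hand side is summable, so $\varphi*\psi_j$ converges in~$L_p$. Its limit is~$\varphi$.

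2) First let $W\subset J_s$ be a nonzero invariant subspace, and let $B$ be its unit ball. For small $\varepsilon>0$ and large $j$, the set $M^{-j}B$ lies between the balls of $W$ of radii $(r_s+\varepsilon)^{-j}$ and $(r_s-\varepsilon)^{-j}$. Apply Proposition~\ref{p.two} to a basis $H\subset B$ of~$W$. For every $N\ge N_0$ we obtain
$$
\omega_N\bigl(\varphi,W,(r_s+\varepsilon)^{-j}\bigr)\ \lesssim\ \Lambda_j(L(W))\ \lesssim\ \omega_N\bigl(\varphi,W,(r_s-\varepsilon)^{-j}\bigr).
$$
Smaller $N$ cannot give a larger exponent, since $\omega_{N+1}\le2\omega_N$. Letting $\varepsilon\to0$, we conclude that $\alpha_{p,W}(\varphi)=\log_{1/r_s}\rho_p(L(W))$.

Next, $\Delta_{h'+h''}$ is the sum of $\Delta_{h'}$ and a translate of $\Delta_{h''}$. Expanding a product of differences, we get
\begin{equation}\label{eq.sum}
\omega_{N'+N''}(\varphi,J'+J'',t)\ \lesssim\ \omega_{N'}(\varphi,J',Ct)+\omega_{N''}(\varphi,J'',Ct).
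\end{equation}
Thus $\alpha_{p,J'+J''}=\min\{\alpha_{p,J'},\alpha_{p,J''}\}$. The operator $\cF$ is bounded in $L_p$ and takes differences of $\varphi$ along $J$ to differences along $M^{-1}J$. So $\alpha_{p,M^{-1}J}(\varphi)\ge\alpha_{p,J}(\varphi)$. Since $W(J)=\sum_{i=0}^{n-1}M^{-i}J$, the exponents along $J$ and along $W(J)$ coincide. Finally, $W(J)=\bigoplus_sW(\Pi_sJ)$, because the $\Pi_s$ are polynomials in~$M$. This proves~2).

3) Suppose that $\Pi_sE_i=J_s\cap E_i$ is nonzero, and let $L\subset E_i$ be its rational hull. The characteristic polynomial of $M|_L$ has rational coefficients, so it is a power of~$g_i$. The complexification of $L$ contains the entire root subspace of some root of~$g_i$. Hence this power is the full multiplicity of $g_i$, and $L=E_i$. Since $\rho_p(E_i)<1$, the minimum in 2) for $J=E_i$ is attained at $r_s=R_i$. Formula~(\ref{eq.main}) follows from $\re^n=\bigoplus_iE_i$.

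4) Sufficiency is in Theorem~A. For necessity, let $\mathcal D$ be the finite-dimensional space of homogeneous constant coefficient operators $P$ of order $k$ with $P\varphi\in L_p$. We have $\cF(P\varphi)=P'\varphi$, where $P'$ arises from $P$ by the substitution $\partial_h\mapsto\partial_{M^{-1}h}$. Thus $P\mapsto P'$ maps $\mathcal D$ injectively into itself, and hence onto itself. For a basis $P_1,\ldots,P_d$ of $\mathcal D$ we therefore have $P_i\varphi=\sum_lb_{il}\cF(P_l\varphi)$ with some numbers~$b_{il}$.

So $\Psi=(P_1\varphi,\ldots,P_d\varphi)$ is a compactly supported $L_p$-solution of a matrix refinement equation with dilation~$M$. By 1) and 3), $\alpha_p(\Psi)>0$. If $\varphi\in W_p^k(\re^n,J)$, then $\mathcal D$ contains all derivatives of order $k$ along~$J$. By Theorem~A, $\alpha_{p,J}(\varphi)\ge k+\alpha_p(\Psi)>k$.
\epf

\head{5.3. Two simplifications}

Recall that $\varphi$ is {\em stable} if for every $\xi\in\re^n$ the vectors $\widehat\varphi(\xi+k)$, $k\in\z^n$, span~$\co^\nu$. The {\em unit impulses} are the $\nu$ sequences supported at zero whose values are the coordinate vectors of~$\co^\nu$.

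\begin{prop}\label{p.stable}
If $\varphi$ is stable, then the seed in the definition of $\rho_p(L)$ and $\Lambda_j(L)$ can be replaced by the unit impulses.
\end{prop}
\pf By Lemma~\ref{l.mod}\,b) and Poisson summation, the vectors $\widehat u(\xi)$, $u\in\cM(\varphi)$, span $\co^\nu$ for every~$\xi$. By compactness there are finitely many $u_b\in\cM(\varphi)$ such that the matrix $\sum_b\widehat u_b\widehat u_b^{\,*}$ is invertible everywhere. Its inverse is smooth. So every unit impulse $w$ has the form $\sum_ba_b*u_b$ with scalar sequences $a_b\in\ell_1$. By shift invariance of the seminorms,
\begin{equation}\label{eq.imp}
\|\Delta_e^Nw\|_{(j)}\ \lesssim\ \max_b\|\Delta_e^Nu_b\|_{(j)},\qquad\Delta_e^Nu_b\in\cM(\Delta_e^N\varphi),
\end{equation}
for all $N$ and $e\in\z^n$. For $e\in L$ and $N\ge N_0$, the right-hand side is $O(\Lambda_j(L))$. The reverse estimate holds because $v$ is a finite combination of shifted impulses.
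\epf

The order $N_0$ is generous, and smaller orders come with a simple test. Let $\rho_p^{(N)}(L)$ be defined as $\rho_p(L)$, but with differences of an arbitrary order $N\ge1$. They are applied to a seed or, in the stable case, to the unit impulses.

\begin{prop}\label{p.small}
Let $\varphi\in L_p$, and let $\bar r$ be the least modulus of an eigenvalue of $M|_L$. Then
$$
\rho_p(L)\ \le\ \rho_p^{(N)}(L)\ \le\ \max\{\rho_p(L),\ \bar r^{-N}\}.
$$
In particular, $\rho_p^{(N)}(L)=\rho_p(L)$ as soon as $\rho_p^{(N)}(L)>\bar r^{-N}$.
\end{prop}
\pf The first inequality holds because a higher difference is a combination of shifts of a lower one. For the second, by Lemma~\ref{l.mod}\,c) and~(\ref{eq.imp}), it suffices to estimate $\|\Delta^N_{M^{-j}e}\varphi\|_p$ for $e\in L$.

Let $\psi_0$ be a measure on $L$ with a smooth compactly supported density, total mass one, and vanishing moments of orders $1,\ldots,N_0-1$. Let $\psi_1$ be its image under $M^{-1}$, and put $\phi=\psi_1-\psi_0$. Telescoping gives
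$$
\varphi=\varphi*\psi_0+\sum_{i<j}\cF^i(\varphi*\phi)+\cF^j(\varphi-\varphi*\psi_0).
$$
The operator $\Delta^N_{M^{-j}e}$ turns the $i$th term of the sum into $\cF^i(\varphi*\Delta^N_{M^{i-j}e}\phi)$. For $h\in L$, the measures $\Delta_h^N\phi$ and $\Delta_h^N\psi_0$ have total variation $O(|h|^N)$. Theorem~\ref{th.dual}\,a) applies to $\Delta_h^N\phi$ and to $\delta-\psi_0$. By Lemma~\ref{l.mod}\,d),
$$
\|\Delta^N_{M^{-j}e}\varphi\|_p\ \lesssim\ |M^{-j}e|^N+\sum_{i<j}|M^{i-j}e|^N\Lambda_i(L)+\Lambda_j(L).
$$
Taking $j$th roots completes the proof.
\epf

\head{5.4. The $L_2$-regularity}

The {\em transfer operator} acts on $\nu\times\nu$ matrices of trigonometric polynomials by
$$
[\cT\bp](\xi)=\sum_{d\in D^*}[\bc\,\bp\,\bc^*]\bigl(A^{-1}(\xi+d)\bigr).
$$
If $\bp$ has spectrum in a set $S$, then $\cT\bp$ has spectrum in $M^{-1}(S+Q-Q)$. Hence the space $\cP_\Omega$ of polynomials with spectrum in $\Omega$ is invariant, and every orbit of $\cT$ eventually enters it. Put
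$$
\bp_L(\xi)=\sum_{i=1}^l\sin^{2N_0}\bigl(\pi(e_i,\xi)\bigr)\;\widehat v(\xi)\widehat v(\xi)^*,\qquad K_L={\rm span}\,\{\cT^j\bp_L:\ j\ge0\}.
$$
The space $K_L$ is finite-dimensional. In the stable case, $\widehat v\widehat v^{\,*}$ may be replaced by the identity matrix. Let $b(L)+1$ be the largest size of a Jordan block of $\cT|_{K_L}$ among the eigenvalues of maximal modulus.

\begin{theorem}\label{th.L2}
The number $\rho_2(L)^2$ is the spectral radius of $\cT|_{K_L}$. If $\varphi\in L_2$, then it is an eigenvalue of $\cT|_{\cP_\Omega}$. If, in addition, $M$ is diagonalizable over $\co$ and $N\ge nN_0$, then in~$L_2$
$$
\omega_N(\varphi,\re^n,t)\ \asymp\ t^{\,\alpha_2(\varphi)}\,|\log t|^{\,b/2},\qquad 0<t\le1/2,
$$
where $b$ is the largest $b(E_i)$ over those $i$ at which the minimum in~(\ref{eq.main}) is attained.
\end{theorem}
\pf By Parseval's identity,
$$
\|u\|_{(j)}^2=m^j\int_{[0,1]^n}\bigl|\bc(A^{j-1}\xi)\cdots\bc(\xi)\widehat u(\xi)\bigr|^2d\xi=\int_{[0,1]^n}{\rm tr}\,\cT^j(\widehat u\widehat u^{\,*})\,d\xi .
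$$
Therefore $\Lambda_j(L)^2\asymp a_j$, where $a_j=\int{\rm tr}\,\cT^j\bp_L$. The values of $\cT^j\bp_L$ are positive semidefinite, so $a_j$ is the norm of $\cT^j\bp_L$ in $L_1$, with the trace norm on matrices. The vector $\bp_L$ is cyclic in $K_L$, which gives $a_j\asymp\|\cT^j|_{K_L}\|$. This proves the first claim.

If $\varphi\in L_2$, then $\rho_2(L)>0$, and we obtain $\Lambda_j(L)^2\asymp j^{b(L)}\rho_2(L)^{2j}$. The rational function $\sum a_jz^j$ has nonnegative coefficients. By Pringsheim's theorem it has a pole at $\rho_2(L)^{-2}$. So $\rho_2(L)^2$ is an eigenvalue of $\cT|_{K_L}$. Its eigenvector lies in $\cT^jK_L$ for all $j$, and hence in~$\cP_\Omega$.

If $M$ is diagonalizable, then $|M^{-j}h|\asymp r_s^{-j}|h|$ on~$J_s$. Proposition~\ref{p.two} gives $\omega_{N'}(\varphi,J_s,r_s^{-j})\asymp\Lambda_j(L(J_s))$ for all $N'\ge N_0$. Here $L(J_s)$ is the sum of those $E_i$ that meet $J_s$ nontrivially. It remains to use (\ref{eq.max}) and~(\ref{eq.sum}).
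\epf

\section{When one spectral radius is enough}

\begin{cor}\label{c.irr}
Let the characteristic polynomial of $M$ be irreducible over $\mathbb Q$, and let $\varphi\in L_p$. Then the exponent of $\varphi$ along any vector $h\ne0$ is $\log_{1/r(h)}\rho_p(\re^n)$, where $r(h)$ is the largest $r_s$ with $\Pi_sh\ne0$.
\end{cor}
Indeed, $\re^n$ is then the only nonzero rational invariant subspace. The hypothesis holds whenever $m$ is prime, since $|g_i(0)|\ge2$ for every factor.

\begin{theorem}\label{th.class}
For a dilation matrix $M$ and $1\le p\le\infty$, the following are equivalent.

{\em 1)} Every irreducible factor of the characteristic polynomial has a root of modulus~$r$.

{\em 2)} The equality $\alpha_p(\varphi)=\log_{1/r}\rho_p(\re^n)$ holds for all nonzero compactly supported $L_p$-solutions of all equations~(\ref{eq.ref}) with dilation~$M$.

{\em 3)} It holds for all such solutions that are scalar and continuous.
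\end{theorem}
\pf By (\ref{eq.main}) and~(\ref{eq.max}), 1) implies 2). Clearly 2) implies~3).

We first note that every dilation matrix has scalar refinable functions of arbitrarily high smoothness. The set $G=\{\sum_{j\ge1}M^{-j}d_j:\ d_j\in D\}$ has positive measure, and its indicator $\chi_G$ is refinable \cite{GH}. By Theorem~\ref{th.main}, $\alpha_1(\chi_G)>0$. So $\widehat\chi_G(\xi)=O(|\xi|^{-\varepsilon})$ for some $\varepsilon>0$. The convolution powers of $\chi_G$ are refinable, and their smoothness tends to infinity.

Suppose that 1) fails. Let $E'$ be the sum of the $E_i$ with $R_i=r$, and let $E''\ne\{0\}$ be the sum of the others. Take a continuous refinable function $\varphi''$ for $M|_{E''}$ and the lattice $E''\cap\z^n$. Its exponent $a=\alpha_p(\varphi'')$ is positive and finite. Take a continuous refinable function $\varphi'$ for $M|_{E'}$ and $E'\cap\z^n$ with $\alpha_p(\varphi')>a$.

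The product $\varphi=\varphi'\otimes\varphi''$ satisfies an equation~(\ref{eq.ref}), and $\alpha_p(\varphi)=\alpha_{p,E''}(\varphi)=a$. By Theorem~\ref{th.main}, some $E_i\subset E''$ has $\rho_p(E_i)=R_i^{-a}>r^{-a}$. Hence $\log_{1/r}\rho_p(\re^n)<a$, and 3) fails.
\epf

Condition 1) holds if $m\le3$, and also if $n=2$ and $m\le5$. These are the ranges obtained for tile B-splines in \cite[Theorem~6.9]{PZ}.

\section{Examples. The order of differences}\label{s.ex}

\head{7.1. Comparison with the formula of Protasov and Zaitseva}

Consider the setting of \cite{PZ}: the equation is scalar with real coefficients, $\bc(0)=1$, and $\varphi\in L_2$ is stable. Assume the sum rules of order $k$, that is, $\bc$ has zeros of order at least $k+1$ at the points $A^{-1}d$, $d\in D^*\setminus\{0\}$. Then the even real polynomials in $\cP_\Omega$ with a zero of order at least $2k+2$ at the origin form an invariant subspace $\cP^{(k)}$ of~$\cT$. Let $\lambda_k$ be the spectral radius of $\cT$ on it.

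\begin{prop}\label{p.cmp}
We have $\lambda_k=\max\{\rho_2(\re^n)^2,\ r_q^{-2k-2}\}$.
\end{prop}
\pf Each $\bp\in\cP^{(k)}$ satisfies $|\bp(\xi)|\le C\sum_i\sin^{2k+2}\pi\xi_i$. Since $\cT$ is a positive operator, $\lambda_k\le\rho_2^{(k+1)}(\re^n)^2$, with the radius computed from the unit impulse. Proposition~\ref{p.small} gives the upper bound.

For the lower bound, let $f=\Delta_h^{k+1}\varphi$ and $\Phi_f=\sum_{l\in\z^n}|\widehat f(\vd+l)|^2$. By the sum rules, $\widehat f$ has zeros of order at least $k+1$ at all integer points. So $\Phi_f\in\cP^{(k)}$ for small~$h$. Also $\cT\Phi_f=\Phi_{\cF f}$, whence $\int\cT^j\Phi_f=\|\Delta_{M^{-j}h}^{k+1}\varphi\|_2^2$. Let $h$ run over a basis of short vectors, and apply Proposition~\ref{p.two} and~(\ref{eq.low}).
\epf

Thus, under condition 1) of Theorem~\ref{th.class}, the equality $\alpha_2(\varphi)=\frac12\log_{1/r}\lambda_k$ holds exactly when $r_q^{\,k+1}\ge r^{\,\alpha_2(\varphi)}$. For anisotropic $M$, it is not enough that $k+1$ exceed the exponent.

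\begin{ex}\label{ex.counter}{\em
Let
$$
M=\begin{pmatrix}0&3\\1&1\end{pmatrix},\qquad r_1=\frac{\sqrt{13}+1}2,\qquad r_2=\frac{\sqrt{13}-1}2 .
$$
The characteristic polynomial is irreducible. By Corollary~\ref{c.irr}, the exponent of every $L_p$-solution along $J_2$ is $\log r_1/\log r_2=3.15\ldots$ times its exponent in any other direction.

Every planar dilation has a digit set for which $G$ is a tile, that is, has measure one (see \cite[Section~2.2]{CP}). Let $\varphi$ be a convolution of at least two copies of $\chi_G$, with enough factors to ensure $\varphi\in W_2^1(\re^2)$. It is stable and satisfies the sum rules of order one.

According to \cite[Theorem~5.7]{PZ}, we should have $\frac12\log_{1/r_1}\rho_{1,1}>1$. Here $\rho_{1,1}$ is the spectral radius of $\cT$ on the even real polynomials from $\cP_\Omega$ with zeros of order at least four at certain points~$z$. These are the points such that each $z+l$, $l\in\z^2$, lies in $J_1^\perp$ or is a multiple zero of~$\widehat\varphi$. For such a point, the function
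$$
F(x)=\sum_ke^{-2\pi i(z,k)}\varphi(x+k)=\sum_l\widehat\varphi(z+l)e^{2\pi i(z+l,x)}
$$
is nonzero and constant along~$J_1$. By Theorem~\ref{th.rigid} it is a polynomial. It is bounded, hence constant, and so $z\in\z^2$. Therefore $\rho_{1,1}=\lambda_1\ge r_2^{-4}$, and
$$
\frac12\log_{1/r_1}\rho_{1,1}\ \le\ \frac{2\log r_2}{\log r_1}\ <\ 0.64 .
$$
So that criterion fails here. The example does not concern the formula for tile B-splines in \cite[Theorem~6.8]{PZ}, which takes for $k$ the full order of the spline.}
\end{ex}

\head{7.2. Unstable and singular solutions}

\begin{ex}{\em
The seed cannot be dropped. Let $n=1$, $M=2$, $Q=\{0,3\}$ and $c_0=c_3=1$, so that $\varphi=\chi_{[0,3]}$. The sequence $v=(1,1,1)$ is a seed, and $c^{(j)}*v$ is the indicator of $3\cdot2^j$ consecutive integers. Hence $\rho_p(\re)=2^{-1/p}$, and $\alpha_p(\varphi)=1/p$ for $p<\infty$. The unit impulse would give the radius one for every order of differences.}
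\end{ex}

\begin{ex}\label{ex.delta}{\em
The delta function solves~(\ref{eq.ref}) with $Q=\{0\}$ and $c_0=m$. Here $\rho_2(L)=\sqrt m$ for all~$L$. For $M={\rm diag}\,(2,3)$, the right-hand side of~(\ref{eq.main}) equals $-\frac12\log_26$, while the Sobolev exponent is~$-1$.}
\end{ex}

\bigskip
\begin{center}{\large\textbf{Appendix}}\end{center}

Linear independence of the shifts of a refinable distribution was characterized through the mask by Hogan and Jia \cite{HoJ}. The following construction serves a related purpose.
\medskip

\noindent{\tt Proof of Proposition~\ref{p.seed}.} Put
$$
\beta_0(\xi)=\Bigl|\frac1m\sum_{d\in D}e^{2\pi i(d,\xi)}\Bigr|^2\prod_{i=1}^n\cos^2\pi\xi_i,\qquad\beta=1-(1-\beta_0)^\kappa .
$$
Then $\beta=1+O(|\xi|^\kappa)$ at zero, $0\le\beta<1$ outside $\z^n$, and $\beta(A^{-1}d)=0$ for $d\in D^*\setminus\{0\}$. For an integer $K\ge\kappa$, let $\gamma$ be the scalar sequence with $\widehat\gamma=\beta^K$. Define $\cL u=T_0(\gamma*u)$, that is,
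$$
\widehat{\cL u}(\xi)=\sum_{d\in D^*}[\beta^K\bc\,\widehat u]\bigl(A^{-1}(\xi+d)\bigr).
$$
We claim that for large $K$ the system
\begin{equation}\label{eq.sys}
\cL v=v,\qquad\widehat v(\xi)=\widehat\varphi(\xi)+O(|\xi|^\kappa)\quad(\xi\to0)
\end{equation}
has a unique solution in $\ell_0$, and that this solution is a seed. The system is finite: a fixed point of $\cL$ is supported in the set defined like $Y$, with $Q+{\rm supp}\,\gamma$ in place of~$Q$.

Let $\mathcal A\subset\ell_0$ be the affine space given by the second condition in~(\ref{eq.sys}). It is invariant under~$\cL$. Indeed, the term with $d=0$ equals $\widehat\varphi(\xi)+O(|\xi|^\kappa)$, and the other terms are $O(|\xi|^K)$.

Let ${\rm d}(\xi)$ be the distance from $\xi$ to $\z^n$ in the norm $|\vd|_*$. On differences $w$ of elements of $\mathcal A$, use the norm $\|w\|_*=\sup_\xi|\widehat w(\xi)|/{\rm d}(\xi)^\kappa$. To estimate $\widehat{\cL w}(\xi)$ we may assume, by periodicity, that ${\rm d}(\xi)=|\xi|_*$. The term with $d=0$ is at most $C_0\theta^\kappa|\xi|_*^\kappa\|w\|_*$.

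For every nonzero $l\in\z^n$ we have $|\xi+l|_*\ge|l|_*/2$. So for $d\ne0$ the points $\eta=A^{-1}(\xi+d)$ stay at a fixed positive distance from $\z^n$, and $\beta(\eta)\le\vartheta$ with a constant $\vartheta<1$. Also $\beta(\eta)\le C|\xi|_*$, because $\beta(A^{-1}d)=0$. Hence $\beta(\eta)^K\le C^\kappa\vartheta^{K-\kappa}|\xi|_*^\kappa$, and
\begin{equation}\label{eq.contr}
\|\cL w\|_*\ \le\ \bigl(C_0\theta^\kappa+C_1\vartheta^{K-\kappa}\bigr)\|w\|_* ,
\end{equation}
where $C_1$ and $\vartheta$ are explicit and do not depend on~$K$. Choose $K$ so that the factor is less than one. Every orbit of $\cL$ has bounded supports and so lies in a finite-dimensional space. Thus $\cL$ has a unique fixed point $v\in\mathcal A$, and $\cL^ju\to v$ for each $u\in\mathcal A$.

Now take $\psi\in C_0^\infty$ such that $\widehat\psi=1+O(|\xi|^\kappa)$ at zero and $\widehat\psi$ has zeros of order at least $\kappa$ at the other integer points. A tensor product B-spline convolved with a suitable test function will do. By Poisson summation, $u=(\varphi*\psi)|_{\z^n}$ belongs to~$\mathcal A$. The space $\cM(\varphi)$ contains $u$ and is invariant under $\cL$, so it contains~$v$. By Lemma~\ref{l.jet}, $[v]=\cM(\varphi)$.
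\epf

\head{The algorithm in $L_2$}

\noindent1. Factor the characteristic polynomial of $M$ over $\mathbb Q$, and find bases of the lattices $E_i\cap\z^n$.

\noindent2. Find the moments of $\varphi$ of order less than $\kappa$ from the relation $\widehat\varphi(A\xi)=\bc(\xi)\widehat\varphi(\xi)$, with a normalization that selects the solution. Choose $K$ by~(\ref{eq.contr}) and solve~(\ref{eq.sys}). This step is unnecessary if $\varphi$ is known to be stable.

\noindent3. For each $i$, apply $\cT$ to $\bp_{E_i}$ until the iterates become linearly dependent. The largest modulus of a root of the resulting relation is $\rho_2(E_i)^2$.

\noindent4. If all these numbers are less than one, then $\varphi\in L_2$ and its exponent is given by~(\ref{eq.main}). Otherwise $\varphi\notin L_2$.

\end{document}
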